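\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,booktabs}
\usepackage{hyperref}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\val}{\mathfrak{v}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\kf}{Khovanskii-finite}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sing}{Sing}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\title{Khovanskii-finite rational curves via roots in local rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the theorems of Ilten and Mokhtar on rational curves of arithmetic genus two: the list of their Khovanskii-finite valuations, and the degree bound that makes Khovanskii-finiteness decidable over a number field. The main tools are the binomial series and the pigeonhole principle. The proof of the bound needs no classification of singularities, gives a smaller bound, and works in every arithmetic genus at least two. We also remove the genus hypothesis from their theorem on curves with a single unibranch singularity.
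\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
A valuation on the homogeneous coordinate ring of a projective variety is called \emph{\kf{}} when it is homogeneous, has full rank, and has a finitely generated value semigroup. By a construction of D.~Anderson \cite{And}, such a valuation yields a toric degeneration of the variety. Its existence is already a delicate matter for rational curves.

\begin{question}\label{q}
Which rational curves $X\subset\PP^n$ admit a \kf{} valuation, and can this be decided by a finite computation?
\end{question}

In characteristic zero, N.~Ilten and M.~Wrobel \cite{IW} showed that one exists whenever the arithmetic genus is at most one, and that none exists on a very general rational plane curve of degree at least four. Ilten and A.~Mokhtar \cite{IMo} settled the case of arithmetic genus two. They divided the curves of degree $n+2$ in $\PP^n$ into eight families and listed the \kf{} valuations in each \cite[Theorem 3.6]{IMo}. From the list they deduced that, for any rational curve of arithmetic genus two and degree $d$ parameterized over a number field of degree $\ell$, it is enough to inspect the coordinate ring in degrees up to
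\begin{equation}\label{eq:old}
\max\Big\{2(d-n-1),\ \big((96d^3\ell)^2+2\big)^2\Big\},
\end{equation}
see \cite[Theorem 3.10]{IMo}.

Their argument, the only one we know of, starts from the classification of projections by multifiltrations of osculating spaces in \cite{BIV}. A basis for every graded piece of the coordinate ring is then found in each family, using a regularity theorem of A.~Noma \cite{Nom}. The bound is proved family by family, with a theorem of W.~Ruppert \cite{Rup} on equations in roots of unity for the two hardest ones. Finally, it is transferred to arbitrary curves by factoring projections while keeping track of fields of definition.

\subsection{Approach and Results}
We prove both theorems without these ingredients. The starting point is that a unit in a completed local ring of $X$ has a $k$-th root in that ring. As a result, Khovanskii-finiteness can be read off in degree one, provided that each branch of each singularity may be rescaled by a root of unity (Proposition \ref{prop:roots}).

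The list of valuations follows by substituting a power of a linear form into two linear equations (Proposition \ref{prop:param} and Theorem \ref{thm:list}). The bound is independent of the list. If the roots of unity generate a group of order $N$, the pigeonhole principle places them in a number field of degree $O(\sqrt N)$, and this bounds $N$. For every arithmetic genus $g\geq2$ we obtain the bound
\[
\big(4\,(2g)!\,d\ell\big)^4,
\]
see Theorem \ref{thm:bound}. For $g=2$ this is $(96d\ell)^4$, which is smaller than \eqref{eq:old}. The third result of Ilten and Mokhtar, on a single unibranch singularity, is the case in which the condition of Proposition \ref{prop:roots} is vacuous (Theorem \ref{thm:uni}).

The underlying ideas are classical. Proposition \ref{prop:roots} is a concrete form of the fact that the torsion of the generalized Jacobian of a rational curve lies in its toric part, cf.~\cite[Ch.~V]{Ser}. For related criteria for finite generation on curves, see \cite[Example 4.2]{And} and \cite{KMM}. Playing a short multiplicative relation against the degree of a cyclotomic field is a standard way to bound torsion points on curves in tori, going back, we believe, to P.~Liardet; see \cite{CZ} for sharper asymptotic bounds in that problem. The singularities in \S\ref{sec:param} are well known, and we choose the normal forms to agree with those of \cite{IMo}.

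In \S\ref{sec:prelim} we fix notation and prove Proposition \ref{prop:roots}. The list is obtained in \S\ref{sec:param} and \S\ref{sec:list}. The bound is proved in \S\ref{sec:bound} and the unibranch case in \S\ref{sec:uni}; these two depend only on \S\ref{sec:prelim}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Rational Curves}
The field $\KK$ is algebraically closed of characteristic zero, and curves are integral. Let $X\subset\PP^n$ be a non-degenerate rational curve of degree $d$ and arithmetic genus $g$. Its normalization $\pi:\PP^1\to X$ is given by a basepoint free subspace $L\subset\KK[x,y]_d$ of dimension $n+1$. Its homogeneous coordinate ring is $R(L)=\bigoplus_{k\geq0}L^k$, where $L^k$ is spanned by the products of $k$ elements of $L$. Put $Z=\pi^{-1}(\sing X)$, and fix $s\in L$ with no zero on $Z$.

For $p\in\sing X$, consider the completed local ring and its normalization,
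\[
A_p=\widehat{\CO}_{X,p}\ \subset\ B_p=\prod_{P\in\pi^{-1}(p)}\KK[[t_P]].
\]
Let $\fr_p\subset B_p$ be the ideal of tuples whose constant terms all vanish. The maximal ideal of $A_p$ is $\fm_p=A_p\cap\fr_p$, and $A_p=\KK\oplus\fm_p$. In particular, an element of $A_p$ takes the same value at all points of $\pi^{-1}(p)$. Set
\[
r_p=\#\pi^{-1}(p)-1,\qquad e_p=\dim\fr_p/\fm_p,
\]
so that $\dim B_p/A_p=r_p+e_p\geq1$. We use the basic facts that $\fm_p$ contains a power of $\fr_p$, and that $\pi_*\CO_{\PP^1}/\CO_X$ has length $g$ and stalks $B_p/A_p$ \cite[Ch.~IV]{Ser}. Thus
\begin{equation}\label{eq:genus}
g=\sum_p(r_p+e_p),\qquad \#Z\leq2g,
\end{equation}
and $L^k$ is contained in
\begin{equation}\label{eq:V}
V_k:=H^0(X,\CO_X(k))=\{f\in\KK[x,y]_{dk}\ :\ f/s^k\in A_p\text{ for all }p\in\sing X\}.
\end{equation}

The next two lemmas are standard, and we include their proofs.

\begin{lemma}\label{lem:local}
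Let $p\in\sing X$.
\begin{enumerate}
\item If $e_p>0$, there are $c_P\in\KK$, not all zero, such that $\sum_{P\in\pi^{-1}(p)}c_Pu'(P)=0$ for all $u\in A_p$.
\item If $r_p=0$, then $A_p$ contains every series of order at least $2e_p$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Otherwise $\fr_p=\fm_p+\fr_p^2$. Taking powers gives $\fr_p^j\subset\fm_p+\fr_p^{j+1}$ for all $j\geq1$. Hence $\fr_p\subset\fm_p+\fr_p^j$ for all $j$, and $\fr_p=\fm_p$.

(2) The semigroup of orders of elements of $A_p$ has $e_p$ gaps. If $j$ is a gap, then so is $i$ or $j-i$ for each $0\leq i\leq j$, whence $j+1\leq2e_p$. So all orders from $2e_p$ on occur in the complete ring $A_p$, and the claim follows.
\end{proof}

\begin{lemma}\label{lem:reg}
We have $L^k=V_k$ for $k\geq d^2$.
\end{lemma}

Much more is true \cite{GLP,Nom}, but this weak form only needs a familiar determinant trick, cf.~\cite[\S5]{Har}.

\begin{proof}
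Put $W_k=V_k/L^k$. Let $k\geq d$ and $0\neq f\in L$, and let $D\subset X$ be the zero scheme of $f$, which has length $d$. In an affine chart containing $D$, the image in $H^0(\CO_D)$ of the polynomials of degree at most $j$ grows strictly with $j$ until it is everything. So $L^k$ surjects onto $H^0(\CO_D(k))$. The kernel of $V_k\to H^0(\CO_D(k))$ is $fV_{k-1}$, hence $V_k=L^k+fV_{k-1}$.

Thus every nonzero $f\in L$ induces a surjection $W_{k-1}\to W_k$. If these spaces had the same positive dimension, the determinant would be a form of positive degree on $L$ without nontrivial zeros, which is impossible as $\dim L\geq2$. So $W_k=0$ or $\dim W_k<\dim W_{k-1}$. Since $\dim W_{d-1}\leq d(d-1)$, the lemma follows.
\end{proof}

\subsection{Valuations and Khovanskii-Finiteness}
For $Q=(\alpha:\beta)\in\PP^1$ write $\lambda_Q=\beta x-\alpha y$. The rule $\val_Q(f)=(k,\ord_Qf)$ for $0\neq f\in L^k$ defines a homogeneous valuation of full rank on $R(L)$, with values ordered lexicographically. Every homogeneous valuation of full rank has a value semigroup isomorphic to that of some $\val_Q$ \cite[\S5.2]{IMa}, so Question \ref{q} concerns only the $\val_Q$.

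\begin{theorem}[{\cite[Theorem 3.5]{IW}}]\label{thm:IW}
The valuation $\val_Q$ is \kf{} if and only if $\lambda_Q^{dk}\in L^k$ for some $k\geq1$.
\end{theorem}
\begin{proof}
The value semigroup $\Gamma$ contains $(1,0)$ and lies in the cone of pairs $(k,j)$ with $0\leq j\leq dk$. For large $k$ it has $\dim L^k=dk+1-g$ elements of degree $k$, so the slopes $j/k$ have supremum $d$. If $\Gamma$ is finitely generated, the supremum is attained, that is, some $L^k$ contains $\lambda_Q^{dk}$. Conversely, suppose $(k,dk)\in\Gamma$. The lattice points of the cone form a finite module over the monoid generated by $(1,0)$ and $(k,dk)$. By noetherianity so does $\Gamma$.
\end{proof}

All our results come from the following reformulation. Put $h=\lambda_Q^d/s$, and let $\Sigma_Q$ be the set of $p\in\sing X$ with $\pi^{-1}(p)\neq\{Q\}$.

\begin{proposition}\label{prop:roots}
The valuation $\val_Q$ is \kf{} if and only if there are roots of unity $\zeta_P$, for $P\in\pi^{-1}(\Sigma_Q)$, such that
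\begin{equation}\label{eq:twist}
(\zeta_Ph)_{P\in\pi^{-1}(p)}\in A_p\qquad\text{for all }p\in\Sigma_Q.
\end{equation}
In this case $\zeta_Ph(P)$ is nonzero and depends only on $\pi(P)$, and $\lambda_Q^{dk}\in L^k$ for every $k\geq\max\{d^2,2g\}$ such that $\zeta_P^k=1$ for all $P$.
\end{proposition}
\begin{proof}
Suppose $\lambda_Q^{dk}\in L^k$ and let $p\in\Sigma_Q$. Then $h^k\in A_p$. It is a unit, because $h$ vanishes only at $Q$ and $\pi^{-1}(p)$ contains a point other than $Q$. The binomial series gives a unit $u\in A_p$ with $u^k=h^k$. In each domain $\KK[[t_P]]$ this forces $u=\zeta_Ph$ with $\zeta_P^k=1$, which is \eqref{eq:twist}.

Conversely, assume \eqref{eq:twist}. The tuples there are units for the same reason, which gives the claim about $\zeta_Ph(P)$. For $k$ as in the statement, taking $k$-th powers shows that $h^k\in A_p$ for $p\in\Sigma_Q$. If instead $\pi^{-1}(p)=\{Q\}$, then $h^k$ has order $dk\geq2g$ at $Q$, so $h^k\in A_p$ by Lemma \ref{lem:local}(2). Hence $\lambda_Q^{dk}\in V_k=L^k$ by \eqref{eq:V} and Lemma \ref{lem:reg}. Now apply Theorem \ref{thm:IW}.
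\end{proof}

\section{Rational curves of arithmetic genus two and higher}

\subsection{Parameterization}\label{sec:param}
In this subsection and the next, $n\geq3$ and $d=n+2$. Write $P_c=(1:c)$ and $P_\infty=(0:1)$. We expand a form $f=\sum f_ix^{d-i}y^i$ as $f(1,c+t)$ at $P_c$ and as $f(t,1)$ at $P_\infty$. Its Taylor coefficients are then $f_0,f_1,\ldots$ at $P_0$ and $f_d,f_{d-1},\ldots$ at $P_\infty$. In this way the equations of Table \ref{tab:param} make sense for any tuple of power series at the listed points.

\begin{table}[ht]
\centering\small
\begin{tabular}{llll}
\toprule
\textbf{Singularities}&\textbf{Fibers of $\pi$}&\textbf{Equations of $L$}&\textbf{Restrictions}\\
\midrule
Tacnode&$\{P_0,P_\infty\}$&$f_d=-f_0$&$a\neq0$\\
&&$af_1+f_{d-1}=bf_0$&\\ \addlinespace
$(3,4,5)$-cusp&$\{P_0\}$&$f_1=0$, \ $f_2=af_0$&\\ \addlinespace
$(2,5)$-cusp&$\{P_0\}$&$f_1=0$&\\
&&$f_3+bf_2=-af_0$&\\ \addlinespace
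Cusp with&$\{P_0,P_\infty\}$&$f_d=-f_0$&\\
smooth branch&&$f_1=-af_0$&\\ \addlinespace
Ordinary&$\{P_0,P_1,P_\infty\}$&$f_d=af_0$&$a\neq0$\\
triple point&&$f(1,1)=(1+a+b)f_0$&$a+b\neq-1$\\ \addlinespace
Two cusps&$\{P_0\}$&$f_1=-af_0$&\\
&$\{P_\infty\}$&$f_{d-1}=-bf_d$&\\ \addlinespace
Cusp and node&$\{P_0\}$&$f_1=-af_0$&\\
&$\{P_1,P_\infty\}$&$f(1,1)=(b+1)f_d$&$b\neq-1$\\ \addlinespace
Two nodes&$\{P_0,P_\infty\}$&$f_0=-af_d$&$a,b\neq0$\\
&$\{P_1,P_c\}$&$f(1,c)=-bf(1,1)$&$c\neq0,1$\\
\bottomrule
\end{tabular}
\vspace{.3cm}
\caption{The eight families. The parameterizations in \cite[Table 2]{IMo} are bases of these spaces $L$, with the same $a,b,c$.}
\label{tab:param}
\end{table}

\begin{proposition}[{cf.~\cite[Theorem 3.6(1)]{IMo}}]\label{prop:param}
Up to projective equivalence, the non-degenerate rational curves of degree $d=n+2$ and arithmetic genus two in $\PP^n$ are exactly the curves given by the spaces $L$ of Table \ref{tab:param}. Their singularities are as listed, and the equations attached to a fiber $\pi^{-1}(p)$ define the subspace $sA_p\subset B_p$.
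\end{proposition}
\begin{proof}
Let $X$ be such a curve. Riemann--Roch gives $\dim V_1=d-1=\dim L$, so by \eqref{eq:V} the space $L$ is defined by the conditions $f\in sA_p$. We make these explicit. By \eqref{eq:genus} we have $\sum(r_p+e_p)=2$, and a linear change of $x,y$ moves any three points of $Z$ to prescribed positions.

That $f/s$ takes the same value at two points $P,P'$ of a fiber is a \emph{gluing equation} $f(P')=\mu f(P)$ with $\mu\neq0$. If $e_p=0$ there is no other condition, and $p$ is a node or an ordinary triple point.

If $e_p=1$ there is one more condition, which by Lemma \ref{lem:local}(1) has the form $\sum c_P(f/s)'(P)=0$. For a single branch this is a cusp, and the condition reads $f_1=-af_0$ at $P_0$, or $f_{d-1}=-bf_d$ at $P_\infty$. For two branches, take the fiber to be $\{P_0,P_\infty\}$ with $c_{P_0}\neq0$, and rescale $y$ so that the gluing equation is $f_d=-f_0$. The extra condition becomes $f_1=-af_0$ if $c_{P_\infty}=0$ (a cusp with smooth branch), and otherwise $af_1+f_{d-1}=bf_0$ with $a\neq0$ (a tacnode).

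If $e_p=2$, take $Z=\{P_0\}$ and add a multiple of $y$ to $x$ so that $s_1=0$. By Lemma \ref{lem:local}, the two orders missing from $A_p$ are $1,2$ or $1,3$. Accordingly
\[
A_p=\KK+t^3B_p\qquad\text{or}\qquad A_p=\KK+\KK(t^2-bt^3)+t^4B_p.
\]
Multiplying by $s$ gives the rows of the $(3,4,5)$-cusp, with $a=s_2/s_0$, and of the $(2,5)$-cusp, with $a=-(s_3+bs_2)/s_0$. Combining these local cases yields the eight rows.

Conversely, let $L$ be given by a row, and let $Z'$ be the set of points listed there. The equations depend only on $f$ modulo a quartic form $w$ with zero set $Z'$. They are independent, and by the restrictions they have a solution $s$ with no zero on $Z'$. As $L\supset w\KK[x,y]_{d-4}$ and $d\geq5$, the space $L$ is basepoint free and defines a birational map $\pi$ onto a non-degenerate curve $X\subset\PP^n$ of degree $d$. Read backwards, the computations above say that the equations require $f/s$ to lie in local rings of the listed types. These rings define a subsheaf of colength two in $\pi_*\CO_{\PP^1}$ that contains $\CO_X$. It equals $\CO_X$ by Castelnuovo's bound: a non-degenerate curve of degree $d<2n$ in $\PP^n$ has arithmetic genus at most $d-n$ (see e.g.~\cite[Theorem 1.1]{BIV}).
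\end{proof}

\subsection{Khovanskii-finiteness}\label{sec:list}
For $u,v\in\KK$, write $u\sim v$ if $u^k=v^k$ for some $k\geq1$, that is, if $u$ is $v$ times a root of unity.

\begin{theorem}[{cf.~\cite[Theorem 3.6(2)]{IMo}}]\label{thm:list}
For each curve of Table \ref{tab:param}, the points $Q$ for which $\val_Q$ is \kf{} are exactly those in Table \ref{tab:loci}.
\end{theorem}

\begin{table}[ht]
\centering\small
\begin{tabular}{ll}
\toprule
\textbf{Singularities}&\textbf{Points $Q$}\\
\midrule
Tacnode&$(\alpha:1)$ with $\alpha\sim1$ and $da\alpha^2+b\alpha-d=0$\\ \addlinespace
$(3,4,5)$- or $(2,5)$-cusp&$(1:0)$; \ $(0:1)$ if $a=0$\\ \addlinespace
Cusp with smooth branch&$(\alpha:1)$ with $\alpha\sim1$ and $d\alpha=a$\\ \addlinespace
Ordinary triple point&$(\alpha:-1)$ with $\alpha^d\sim a$ and $(\alpha+1)^d\sim1+a+b$\\ \addlinespace
Two cusps&$(0:1)$ if $a=0$; \ $(1:0)$ if $b=0$; \ $(a:d)$ if $ab=d^2$\\ \addlinespace
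Cusp and node&$(1:0)$ if $b+1\sim1$; \ $(a:d)$ if $(a-d)^d\sim(b+1)a^d$\\ \addlinespace
Two nodes&$(-1:\beta)$ with $\beta^d\sim a$ and $(\beta+c)^d\sim b(\beta+1)^d$\\
\bottomrule
\end{tabular}
\vspace{.3cm}
\caption{The \kf{} valuations, as in \cite[Table 3]{IMo}.}
\label{tab:loci}
\end{table}

\begin{proof}
If $\pi^{-1}(p)=\{Q\}$, then $h\in A_p$ by Lemma \ref{lem:local}(2), since $d\geq4$. So we may impose \eqref{eq:twist} at all singular points. By Propositions \ref{prop:roots} and \ref{prop:param}, $\val_Q$ is therefore \kf{} exactly when $f=(\beta x-\alpha y)^d$ satisfies the two equations of $L$ after its expansion at each $P\in Z$ is multiplied by a suitable root of unity $\zeta_P$. We have
\begin{gather*}
f_0=\beta^d,\qquad f_1=-d\alpha\beta^{d-1},\qquad f(1,c)=(\beta-c\alpha)^d,\\
f_d=(-\alpha)^d,\qquad f_{d-1}=d\beta(-\alpha)^{d-1}.
\end{gather*}

A gluing equation $f(P')=\mu f(P)$ becomes $f(P')\sim\mu f(P)$, which forces $Q\neq P,P'$. When there are two gluing equations, their ratios $\zeta_{P'}/\zeta_P$ can be chosen independently.

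Equations at a single point are unaffected by $\zeta_P$. A cusp at $P_0$ gives $\beta(d\alpha-a\beta)=0$, and a cusp at $P_\infty$ gives $\alpha(d\beta-b\alpha)=0$. For the two higher cusps, $f_1=0$ gives $\alpha\beta=0$; the second equation holds if $\beta=0$, and reads $a=0$ if $\alpha=0$.

This leaves the second equation of the tacnode. Given the first, $\alpha\beta\neq0$, and we may rewrite it as $af_1/f_0-f_{d-1}/f_d=b$. The roots of unity cancel in both quotients, leaving $da\alpha^2+b\alpha\beta-d\beta^2=0$.

Taking the two conditions of each row together gives Table \ref{tab:loci}.
\end{proof}

\subsection{Deciding Khovanskii-finiteness}\label{sec:bound}
We now drop the assumption $d=n+2$.

\begin{theorem}\label{thm:bound}
Let $X\subset\PP^n$ be a non-degenerate rational curve of degree $d$ and arithmetic genus $g\geq2$, with coordinate ring $R(L)$. Suppose that $L\subset\KK[x,y]_d$ is defined over a number field $F$ of degree $\ell$, and let $Q\in\PP^1(\KK)$. Then $\val_Q$ is \kf{} if and only if $\lambda_Q^{dk}\in L^k$ for some
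\[
1\leq k\leq M:=\big(4\,(2g)!\,d\ell\big)^4.
\]
\end{theorem}

The case $g=2$ implies \cite[Theorem 3.10]{IMo}. We need one estimate for Euler's function.

\begin{lemma}\label{lem:phi}
For all $N\geq1$ we have $\varphi(N)\geq\frac12N^{3/4}$.
\end{lemma}
\begin{proof}
The function $\varphi(N)^4/N^3$ is multiplicative, and at a positive power of a prime $q$ it is at least $(q-1)^4/q^3$. This is $1/8$ for $q=2$, is $16/27$ for $q=3$, and exceeds $1$ for $q\geq5$. So $\varphi(N)^4/N^3\geq2/27>1/16$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
The condition is sufficient by Theorem \ref{thm:IW}. Assume that $\val_Q$ is \kf{}. The set $Z$ is defined over $F$ and has at most $2g$ points, so they are all rational over a field $E\supset F$ with $[E:\QQ]\leq(2g)!\,\ell$. Choose $s$ with coefficients in $F$. After a change of $x,y$ over $\QQ$ we may assume $(1:0)\notin Z\cup\{Q\}$. We identify points with their coordinates $t=x/y$ and write $s(t)$ for $s(t,1)$, so that $h=(t-Q)^d/s(t)$.

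Take roots of unity $\zeta_P$ as in Proposition \ref{prop:roots}. Mark one point in each fiber over $\Sigma_Q$, and rescale the tuples \eqref{eq:twist} so that $\zeta_P=1$ at the marked points. If $P$ is unmarked and $P^*$ is the marked point of its fiber, then $\zeta_Ph(P)=h(P^*)\neq0$. That is,
\[
\zeta_P=\rho_P(Q),\qquad\text{where}\quad\rho_P(T)=\frac{s(P)}{s(P^*)}\left(\frac{P^*-T}{P-T}\right)^d\in E(T).
\]
So the $\zeta_P$ generate a finite cyclic subgroup of $E(Q)^\times$. Let $N$ be its order. We claim that
\begin{equation}\label{eq:claim}
[E(Q):E]\leq2d\sqrt N.
\end{equation}
This is clear if $Q\in Z$. Suppose $Q\notin Z$, so that $\Sigma_Q=\sing X$ and there are $\sum r_p$ unmarked points.

\emph{Case 1: there are two distinct unmarked points $P,P'$.} There are more than $N$ pairs of integers $0\leq i,j\leq\sqrt N$, so two of the products $\zeta_P^i\zeta_{P'}^j$ coincide. Hence
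\[
\rho_P(Q)^i\rho_{P'}(Q)^j=1\qquad\text{for some }(i,j)\neq(0,0)\text{ with }|i|,|j|\leq\sqrt N.
\]
The function $\rho_P^i\rho_{P'}^j\in E(T)$ has degree at most $2d\sqrt N$. It is not constant, since its orders at $P$ and $P'$ are $-di$ and $-dj$. This proves \eqref{eq:claim}.

\emph{Case 2: there is at most one unmarked point.} As $g\geq2$, \eqref{eq:genus} gives a point $p$ with $e_p>0$, and its fiber has at most two points. Take $c_P$ as in Lemma \ref{lem:local}(1), with $t_P=t-P$. The ring $A_p$ is topologically generated by the functions $f/s$, with $f$ in a basis of $L$ defined over $F$. By the chain rule, the requirement on the $c_P$ is thus the linear system $\sum c_P(f/s)'(P)=0$. Its coefficients lie in $E$, so we may take $c_P\in E$. Apply the relation to the tuple $(\zeta_Ph)$ and divide by the common value $\zeta_Ph(P)$. This gives
\[
0=\sum_{P\in\pi^{-1}(p)}c_P\frac{h'(P)}{h(P)}=\sum_{P\in\pi^{-1}(p)}c_P\left(\frac{d}{P-Q}-\frac{s'(P)}{s(P)}\right).
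\]
As a rational function of $Q$, the right side is defined over $E$ and has one or two poles, all simple. So $[E(Q):E]\leq2$, and \eqref{eq:claim} holds again.

Since $E(Q)$ contains a primitive $N$-th root of unity, Lemma \ref{lem:phi} and \eqref{eq:claim} give
\[
\tfrac12N^{3/4}\leq\varphi(N)\leq[E(Q):\QQ]\leq2d\sqrt N\,(2g)!\,\ell,
\]
and therefore $N\leq M$. Let $k$ be the largest multiple of $N$ not exceeding $M$. Then $k>M/2\geq\max\{d^2,2g\}$, so $\lambda_Q^{dk}\in L^k$ by Proposition \ref{prop:roots}.
\end{proof}

\begin{rem}
For fixed $k$, the condition $\lambda_Q^{dk}\in L^k$ is a system of homogeneous equations in $\alpha,\beta$ over $F$, and one can test whether it has a solution in $\PP^1$. Together with the result of \cite{IW} for $g\leq1$, the theorem therefore decides Question \ref{q} for every rational curve parameterized over a number field.
\end{rem}

\section{Rational Curves with a Single Unibranch Singularity}\label{sec:uni}
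The following is proved in \cite[Theorem 4.1]{IMo} under the hypothesis $g\leq d/2$.

\begin{theorem}\label{thm:uni}
Let $X\subset\PP^n$ be a non-degenerate rational curve with exactly one singular point $p$, and suppose that $\pi^{-1}(p)=\{Q\}$. Then $\val_Q$ is \kf{}.
\end{theorem}
\begin{proof}
The set $\Sigma_Q$ is empty, so Proposition \ref{prop:roots} applies.
\end{proof}

\begin{rem}
The final remark of \cite{IMo} offers $L=\langle x^7+y^7,x^3y^4,x^2y^5,xy^6\rangle$ as an example showing that the hypothesis $g\leq d/2$ is needed. However, this $L$ sends both $(1:0)$ and $(0:1)$ to $(1:0:0:0)$. The singularity is thus not unibranch, and there is no conflict with Theorem \ref{thm:uni}.
\end{rem}

\end{document}
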